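\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\IAut}{\operatorname{IAut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\CAlg}{\mathscr C_\Gamma}

\title[Automorphisms of Bestvina--Brady groups]
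{Automorphisms of Bestvina--Brady Groups:\\
Short Proofs of IA Rigidity and Arithmetic Commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite biconnected graph, with right-angled Artin group
$A_\Gamma$ and Bestvina--Brady group $H_\Gamma$.  Lei proved that
restriction identifies $\IAut(A_\Gamma)$ with $\IAut(H_\Gamma)$, and that
the transvections of a certain order generate a subgroup of finite index
both in its unit group and in the homological image of $\Aut(H_\Gamma)$.
We give short proofs of both theorems in full generality.  The first comes
from a bound on exponent sums along reduced words.  For the second, we show
that the order is the stabilizer of a family of root sublattices of type
$A$.  A median argument lifts its transvections to $H_\Gamma$, and the
Euclidean algorithm gives finite index.
\end{abstract}

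\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bestvina--Brady groups and their automorphisms}

A finite simple graph $\Gamma$ with vertex set $V$ determines the groups
\[
 A_\Gamma=\langle V\mid [u,v]=1\text{ for every edge }uv\rangle,
 \qquad
 H_\Gamma=\ker(\chi:A_\Gamma\to\Z),
\]
where $\chi$ sends every vertex to $1$.  Bestvina and Brady~\cite{BB} used
the kernels $H_\Gamma$ to separate finiteness properties of groups.  For
connected $\Gamma$ they are finitely generated, but often not finitely
presented.

We call $\Gamma$ \emph{biconnected} if it has at least three vertices and
$\Gamma-v$ is connected for every vertex $v$.  For such graphs,
Lei~\cite{Lei} determined the kernel $\IAut(H_\Gamma)$ of the action of
$\Aut(H_\Gamma)$ on $L=H_1(H_\Gamma;\Z)$, and determined the image
$\Lambda_\Gamma\leq\GL(L)$ up to finite index.  These are the two
principal results of~\cite{Lei}.  The purpose of this paper is to give
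simpler proofs of them.

\subsection{IA rigidity and arithmetic commensurability}

\begin{theorem}[{Lei~\cite[Theorem~1.1]{Lei}}]\label{thm:IA}
For every finite biconnected graph $\Gamma$, the restriction map
$\IAut(A_\Gamma)\to\IAut(H_\Gamma)$ is an isomorphism.
\end{theorem}

The second theorem needs some notation.  The lattice $L$ consists of the
vectors in $\Z^V$ with coordinate sum zero.  For $S\subseteq V$, let $D_S$
be the sublattice of vectors in $L$ supported on $S$.  Put
$L_\Q=L\otimes\Q$ and
\[
 I_d=\ker\bigl(\mathbb L_d(L_\Q)\longrightarrow
               \gr_d(H_\Gamma)\otimes\Q\bigr),
\]
where $\mathbb L$ is the free Lie algebra and $\gr$ is the graded Lie
algebra of the lower central series.  Each $X\in\End(L_\Q)$ extends to a
derivation of $\mathbb L(L_\Q)$, written $X^{[d]}$ in degree $d$.  A
\emph{minimal separator} is a set $S\subseteq V$ that is
inclusion-minimal subject to $\Gamma-S$ being disconnected.  Define
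\[
 \CAlg=\left\{X\in\End(L_\Q):
 \begin{array}{l}
  X^{[2]}I_2\subseteq I_2,\quad X^{[3]}I_3\subseteq I_3,\\
  XD_S\subseteq D_S\otimes\Q\text{ for all minimal separators }S
 \end{array}\right\}
\]
and $\cO_\Gamma=\CAlg\cap\End(L)$.  An \emph{integral root} is an
endomorphism $X$ of $L$ with rank one and $X^2=0$, and $1+X$ is then a
\emph{transvection}.  Let $E_\Gamma$ be the group generated by the
transvections in $\cO_\Gamma$.

\begin{theorem}[{Lei~\cite[Theorem~1.2]{Lei}}]\label{thm:arith}
For every finite biconnected graph $\Gamma$, the space $\CAlg$ is a unital
associative algebra with order $\cO_\Gamma$.  The group $E_\Gamma$ is
contained in both $\Lambda_\Gamma$ and $\cO_\Gamma^\times$, and has finite
index in each.
\end{theorem}

In~\cite{Lei} the matrices act on $H^1(H_\Gamma;\Z)$.  Transposition
carries our $\CAlg$ to the algebra defined there, and inverse
transposition identifies the three groups, so the two statements are
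equivalent.

\subsection{Ideas of the proof}

\paragraph{The homological image.}
One integral around a circuit shows that a derivation preserving $I_3$
preserves $D_S\otimes\Q$ for all $S$ in an explicit family $\cS_\Gamma$.
The algebra $\CAlg$ turns out to be exactly the stabilizer of these
subspaces, which makes it visibly associative.  We never compute $I_3$,
and we do not use the Bieri--Neumann--Strebel invariant.

We then show that every endomorphism of $L$ preserving the lattices of
the vertex stars lifts to $H_\Gamma$.  The relators map to loops in a
subset of $\R^V$ that is closed under medians, and such loops contract.
This one lifting lemma gives both the description of $\CAlg$ and the
inclusion $E_\Gamma\leq\Lambda_\Gamma$.

The finiteness of $[\cO_\Gamma^\times:E_\Gamma]$ holds for the stabilizer
of an arbitrary family of lattices $D_S$.  We prove it by merging two
vertices and inducting.  This replaces the Wedderburn and Levi
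decompositions, the theorem of Tits on elementary subgroups, and the
Zariski-density arguments of~\cite[Sections~4 and~6]{Lei}.

\paragraph{The IA kernel.}
Let $\varphi\in\IAut(H_\Gamma)$.  The candidate image of a vertex $v$ is
the Servatius block of $\varphi(vu^{-1})$ that involves $v$, and we must
show that it does not depend on the neighbor $u$.  If $w$ is a second
neighbor, all the elements $w^Nu^{-N}$ lie in the finitely generated group
$H_{\Gamma-v}$.  Hence the exponent sum of $v$ stays bounded along reduced
words for their images, and this forces the two candidates to agree.  This
argument replaces the period-isolation theorem
of~\cite[Appendix~A]{Lei}, which rests on power-word
shortening~\cite{LSW}, and also the gluing along an ear decomposition.

\subsection{Previous work and outline}

We know of no proof of either theorem other than Lei's.  No result
of~\cite{Lei} is assumed here, but several of its ideas are kept: the row
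equations behind Definition~\ref{def:admissible}, the operators
$T_{a,\alpha}$ and their rank-one commutators, the splitting of a root
into an ambient part and a remainder, and the use of Servatius blocks
together with Lemma~\ref{lem:center}.  Lemma~\ref{lem:lift} takes the
place of Lei's sector shears.

The iterated integrals in Section~\ref{sec:cubic} are Chen's~\cite{Chen}.
That a continuous majority operation contracts loops is an old
observation; see Taylor~\cite{Taylor} and van Mill--van de
Vel~\cite{vMvdV}.  A linear group of automorphisms of $A_\Gamma$ analogous
to the one in Lemma~\ref{lem:lift} was studied by
Duncan--Kazachkov--Remeslennikov~\cite{DKR}.  Controlling a character on
the prefixes of a word is a basic device of
Bieri--Neumann--Strebel theory~\cite{BNS}.  For the related isomorphism
problem for the groups $H_\Gamma$, see Chang--Ruffoni~\cite{CR}.

Section~\ref{sec:prelim} states the standard facts about $A_\Gamma$ and
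$H_\Gamma$ that we use.  Part~1 proves Theorem~\ref{thm:arith}, and
Part~2, which is independent of Part~1, proves Theorem~\ref{thm:IA}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is finite and biconnected, $A=A_\Gamma$, and
$H=H_\Gamma$.

\subsection{Graphs and presentations}

The set of neighbors of $v$ is $\lk(v)$, and $\st(v)=\lk(v)\cup\{v\}$.
For $K\subseteq V$ put $N(K)=\bigcup_{v\in K}\lk(v)$.  If $K$ spans a
connected subgraph with at least two vertices, then $K\subseteq N(K)$.
By biconnectedness, every vertex has at least two neighbors, and any two
edges at a vertex lie on a common simple circuit.

By the theorem of Dicks and Leary~\cite{DL}, valid for every connected
graph, $H$ is generated by the elements $d_{uv}=uv^{-1}$, one for each
oriented edge, with defining relations
\begin{equation}\label{eq:DL}
 d_{v_0v_1}^{\,n}d_{v_1v_2}^{\,n}\cdots d_{v_{m-1}v_m}^{\,n}=1
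\end{equation}
for all closed edge paths $(v_0,\dots,v_m)$ and all $n\in\Z$.

Papadima and Suciu~\cite[Proposition~4.2 and Theorem~5.6]{PS} show that
$H'=A'$ and that $\gr_d(H)\to\gr_d(A)$ is an isomorphism for $d\geq2$.
The first statement identifies $L$ with the kernel of the coordinate sum
$\epsilon:\Z^V\to\Z$.  We write $(e_v)$ for the standard basis of $\Z^V$.
By Duchamp and Krob~\cite{DK}, the Lie algebra $\gr(A)$ has generators
$e_v$ and relations $[e_u,e_v]=0$ for the edges $uv$.  Since
$\gr(A)\otimes\Q$ embeds in its enveloping algebra
\[
 \mathcal T=\Q\langle e_v:v\in V\rangle/
   (e_ue_v-e_ve_u: uv\text{ an edge}),
\]
we have
\begin{equation}\label{eq:Id}
 I_d=\ker\bigl(\mathbb L_d(L_\Q)\to\mathcal T\bigr).
\end{equation}

\subsection{Matrices}

We identify a function $\alpha$ on $V$ with the linear functional
$e_v\mapsto\alpha(v)$.  Every functional on $L$ arises from such a
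function, unique up to an additive constant.  The \emph{rows} of an
endomorphism $X$ of $L$ or $L_\Q$ are the functions $\alpha_a$ with
$Xy=\sum_a\alpha_a(y)e_a$.  For $X\in\End(L)$ we take them integer-valued,
and
\begin{equation}\label{eq:rows}
 XD_S\subseteq D_S
 \iff \alpha_a\text{ is constant on $S$ for every }a\notin S.
\end{equation}

For $a\in V$ and $\alpha:V\to\Z$, define $T_{a,\alpha}$ on $\Z^V$, and by
restriction on $L$, by
\[
 T_{a,\alpha}(e_v)=\alpha(v)(e_a-e_v).
\]
Any $X\in\End(L)$ extends to a linear map $\Z^V\to L$, so its rows can be
chosen with $\sum_a\alpha_a=0$.  With this choice,
\begin{equation}\label{eq:span}
 X=\sum_{a\in V}T_{a,\alpha_a}.
\end{equation}

Write $\sigma\otimes\alpha$ for the map $y\mapsto\alpha(y)\sigma$.  Every
rank-one endomorphism of $L$ has this form with $\sigma\in L$ and
$\alpha:V\to\Z$.  Its trace is $\alpha(\sigma)$, and it is an integral root
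exactly when $\alpha(\sigma)=0$.

A vertex $a$ \emph{dominates} $v$ if $\lk(v)\subseteq\st(a)$.  This is a
preorder.  If $a\neq v$ dominates $v$, then $v\mapsto va$, with the other
vertices fixed, is an automorphism of $A$~\cite{Servatius}.

\begin{lemma}\label{lem:ambient}
Suppose that $B\in\GL(\Z^V)$ satisfies $\epsilon B=\epsilon$, and that
$B_{av}=0$ unless $a$ dominates $v$.  Then $B|_L\in\Lambda_\Gamma$.
\end{lemma}

\begin{proof}
The matrix $B$ is block triangular with respect to the classes of the
preorder, so its diagonal blocks are unimodular.  Allow sign changes of
columns, and the addition of a multiple of column $a$ to column $v$ when
$a\neq v$ dominates $v$.  These operations preserve the vanishing
condition.  They reduce first the diagonal blocks and then all of $B$ to
the identity.  Each comes from an automorphism of $A$, so $B$ does too.
That automorphism preserves $\chi$, and hence $H$.
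\end{proof}

\subsection{Reduced words and blocks}

A word in $V^{\pm1}$ is \emph{reduced} if it is shortest among the words
for its element of $A$, and \emph{cyclically reduced} if it is shortest
among the words for all conjugates.  A \emph{swap} interchanges two
consecutive letters whose vertices are adjacent in $\Gamma$.  Part~2 uses
the following facts~\cite{Servatius,HM}; for (W5) see
also~\cite[Lemma~6.3]{Minasyan}.

\begin{enumerate}[label=\textup{(W\arabic*)}]
\item A word can be turned into any reduced word for the same element by
swaps and deletions of consecutive inverse letters.  Any two elements have
reduced words $sx$ and $sy$ such that $y^{-1}x$ is reduced (take $s$ as
long as possible).
\item Every $g\in A$ has a reduced word $pg_0p^{-1}$ with $g_0$ cyclically
reduced, and $pg_0^Np^{-1}$ is then reduced for all $N\geq1$.  The set of
vertices in $g_0$ depends only on the conjugacy class of $g$.  We call it
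the \emph{cyclic support} of $g$.
\item A \emph{block} is a nontrivial element whose cyclic support is
connected in the complement graph of $\Gamma$.  Every $g$ is canonically a
product of blocks, one for each component of its cyclic support in the
complement graph.  They are central in $C_A(g)$, and their inverses are the
blocks of $g^{-1}$.
\item A subset of $V$ generates the right-angled Artin group of the
subgraph it spans.  For an edge $uv$, the group $C_A(d_{uv})$ is generated
by $\st(u)\cap\st(v)$.  The center of a right-angled Artin group is
generated by the vertices adjacent to all others.
\item If $g^n=h^n$ with $n\geq1$, then $g=h$.
\end{enumerate}

\part{The homological representation}

\section{Cubic relations and invariant sublattices}\label{sec:cubic}

\subsection{The row equations}

\begin{definition}\label{def:admissible}
A function on $V$ is \emph{$a$-admissible} if it is constant on $N(K)$
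for every component $K$ of $\Gamma-\st(a)$.
\end{definition}

Equivalently, the function is constant on $\lk(v)$ for every
$v\notin\st(a)$, and takes equal values at the two ends of every edge of
$\Gamma-\st(a)$.

\begin{proposition}\label{prop:necessity}
If $X\in\End(L_\Q)$ satisfies $X^{[3]}I_3\subseteq I_3$, then its row
$\alpha_a$ is $a$-admissible for every $a\in V$.
\end{proposition}

\begin{proof}
Let $(v_0,\dots,v_m=v_0)$ be a simple circuit, and let
$\gamma:[0,m]\to\R^V$ be the polygon with $\gamma(k)=e_{v_k}$.  In the
completed tensor algebra of $L_\Q$, consider
\[
 \Pi=\exp(e_{v_1}-e_{v_0})\cdots\exp(e_{v_m}-e_{v_{m-1}}).
\]
It has no linear term, so its cubic term $\theta$ is also the cubic term
of $\log\Pi$.  Thus $\theta$ is a Lie element, by the
Baker--Campbell--Hausdorff formula.  In the completion of $\mathcal T$ the
$k$th factor equals $\exp(-e_{v_{k-1}})\exp(e_{v_k})$, and the product
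telescopes to $1$.  Hence $\theta\in I_3$ by~\eqref{eq:Id}.

Expanding the exponentials gives
\[
 \theta=\int_{r<s<t}\gamma'(r)\otimes\gamma'(s)\otimes\gamma'(t)
        \,dr\,ds\,dt.
\]
If $\xi,\eta,\zeta$ are functionals with $\xi(v_0)=\zeta(v_0)=0$, then
integrating over $r$ and $t$ gives
\begin{equation}\label{eq:integral}
 (\xi\otimes\eta\otimes\zeta)(\theta)=-\oint_\gamma\xi\zeta\,d\eta.
\end{equation}

Let $p,q\notin\st(a)\cup\{v_0\}$, possibly equal, and write $x_v$ for the
coordinate functionals.  No defining relation of $\mathcal T$ applies to
the monomial $e_pe_ae_q$.  Therefore $x_p\otimes x_a\otimes x_q$ vanishes
on $I_3$, and in particular on $X^{[3]}\theta$.  Normalize the rows of $X$
to vanish at $v_0$.  Then~\eqref{eq:integral} gives
\[
 \oint_\gamma\bigl(\alpha_px_q\,dx_a+x_px_q\,d\alpha_a
                   +x_p\alpha_q\,dx_a\bigr)=0.
\]
The form $dx_a$ is nonzero only on edges at $a$, and there $x_p=x_q=0$.
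We conclude that
\begin{equation}\label{eq:moment}
 \oint_\gamma x_px_q\,d\alpha_a=0.
\end{equation}

If $v\notin\st(a)$ has distinct neighbors $u,w$, take a circuit beginning
$u,v,w$ and put $p=q=v$.  Then~\eqref{eq:moment} reads
$\frac13(\alpha_a(w)-\alpha_a(u))=0$.  If $pq$ is an edge of
$\Gamma-\st(a)$, take a circuit beginning $v_0,p,q$.
Then~\eqref{eq:moment} reads $\frac16(\alpha_a(q)-\alpha_a(p))=0$.
\end{proof}

\subsection{The invariant sublattices}

For any family $\cS$ of subsets of $V$, define the ring
\[
 \cO(\cS)=\{X\in\End(L):XD_S\subseteq D_S\text{ for all }S\in\cS\}.
\]
Let $\cS_\Gamma$ consist of the minimal separators together with the sets
$N(K)$, where $K$ is a component of $\Gamma-\st(a)$ for some $a$.

\begin{lemma}\label{lem:family}
An endomorphism of $L$ lies in $\cO(\cS_\Gamma)$ if and only if its row
$\alpha_a$ is $a$-admissible for every $a\in V$.
\end{lemma}

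\begin{proof}
If $K$ is a component of $\Gamma-\st(a)$, then $a\notin N(K)$, so
necessity follows from~\eqref{eq:rows}.  For sufficiency, let
$S\in\cS_\Gamma$ and $b\notin S$.  It is enough to find a connected set
$K'$ disjoint from $\st(b)$ with $S\subseteq N(K')$, since $\alpha_b$ is
then constant on $S$.

Suppose that $S=N(K)$ for a component $K$ of $\Gamma-\st(a)$.  Then $b$
has no neighbor in $K$.  If $b\notin K$, take $K'=K$.  If $b\in K$, then
$K=\{b\}$ and $S=\lk(b)\subseteq\lk(a)$, and we take $K'=\{a\}$.

If $S$ is a minimal separator, let $K'$ be a component of $\Gamma-S$ not
containing $b$.  Each $s\in S$ has a neighbor in $K'$, since otherwise
$S\setminus\{s\}$ would separate $K'$ from $b$.
\end{proof}

\section{Lifting and the realization of integral roots}

\subsection{Maps preserving the stars}

\begin{lemma}\label{lem:lift}
Suppose that $X\in\End(L)$ preserves $D_{\st(v)}$ for every $v\in V$.  Then
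$X$ is induced by an endomorphism $\varphi_X$ of $H$.  If $X\in\GL(L)$,
then $\varphi_X$ is an automorphism.
\end{lemma}

\begin{proof}
For $y\in L$ supported on a clique, put $\widehat y=\prod_vv^{y_v}\in H$.
A maximal clique $Q$ is the intersection of the stars of its vertices, so
$X$ preserves $D_Q$.  We may therefore set
\[
 \varphi_X(d_{uv})=\widehat{X(e_u-e_v)}
\]
for every edge $uv$.  We must check the relations~\eqref{eq:DL}.

Let $f:\Gamma\to\R^V$ be affine on edges, with $f(v)=(\alpha_a(v))_{a\in V}$
given by the rows of $X$.  Thus $f(u)-f(v)=X(e_u-e_v)$.  For distinct
nonadjacent vertices $a,b$, put
\[
 Y_{ab}=\{x\in\R^V: x_a=\alpha_a(b)\ \text{ or }\ x_b=\alpha_b(a)\}.
\]
By~\eqref{eq:rows}, the row $\alpha_a$ is constant on $\st(w)$ whenever
$w\notin\st(a)$, and likewise for $b$.  So $f$ maps an edge with both ends
in $\st(a)$, or both ends in $\st(b)$, into $Y_{ab}$.  Along every other
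edge, both $\alpha_a$ and $\alpha_b$ are constant.  Since $\Gamma$ is
connected and $f(a)\in Y_{ab}$, it follows that $f(\Gamma)\subseteq Y_{ab}$.
Hence $f(\Gamma)$ lies in the intersection $Y\subseteq\R^V$ of all the
$Y_{ab}$.

Let $\mu$ be the coordinatewise median of three points of $\R^V$.  Of any
three points of $Y_{ab}$, two lie on the same one of its two hyperplanes,
and so does their median.  Thus $Y$ is closed under $\mu$.  If
$c:[0,1]\to Y$ is a loop based at $o$, then
\[
 (s,t)\longmapsto\mu\bigl(o,c(s),c(t)\bigr),\qquad 0\leq s\leq t\leq1,
\]
maps a triangle into $Y$.  It equals $c$ on one side and $o$ on the other
two.  So every loop in $Y$ is null-homotopic.

The group $A$ is the fundamental group of the Salvetti complex, which
consists of the points of $(\R/\Z)^V$ whose nonzero coordinates form a
clique~\cite{Charney}.  Since the rows are integer-valued, the map
$x\mapsto-nx\bmod\Z^V$ sends $Y$ into this complex for each $n\in\Z$.  It
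sends the image under $f$ of a closed edge path $(v_0,\dots,v_m)$ to a loop
representing
$\varphi_X(d_{v_0v_1})^n\cdots\varphi_X(d_{v_{m-1}v_m})^n$.
This element is therefore trivial, and $\varphi_X$ is an endomorphism
inducing $X$.

For each maximal clique $Q$, the identity
$\varphi_X(\widehat y)=\widehat{Xy}$ holds on generators of $D_Q$, hence
on all of $D_Q$.  Consequently $\varphi_X\varphi_{X'}=\varphi_{XX'}$.  If
$X\in\GL(L)$, then $X^{-1}$ also preserves the direct summands
$D_{\st(v)}$, and $\varphi_{X^{-1}}$ is inverse to $\varphi_X$.
\end{proof}

\subsection{Splitting an admissible function}

The next lemma reduces our two remaining lifting problems to
Lemma~\ref{lem:lift} and to maps defined on all of $A$.

\begin{lemma}\label{lem:split}
Let $P\subseteq V$ be nonempty and put $Z=\bigcap_{a\in P}\st(a)$.  Suppose
that $\alpha:V\to\Z$ is $a$-admissible for every $a\in P$, and that
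$|\alpha(P)|\neq2$.  Then $\alpha=\beta+\delta$ with
$\beta,\delta:V\to\Z$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\beta$ is constant on $\st(w)$ for every $w\notin Z$;
\item if $\delta(v)\neq0$, then $v\notin Z$ and $\lk(v)\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $v$ \emph{defective} if $v\notin Z$ and $\alpha$ is not constant on
$\st(v)$.  Let $v$ be defective, and let $a$ be any member of the nonempty
set $P\setminus\st(v)$.  The component $K$ of $v$ in $\Gamma-\st(a)$ is
$\{v\}$, since otherwise $\st(v)\subseteq N(K)$.  Hence
$\lk(v)\subseteq\lk(a)$, and $\alpha$ takes a single value
$c_v\neq\alpha(v)$ on $\lk(v)$.

We claim that $\lk(v)\subseteq Z$.  If not, choose $y\in\lk(v)$ and
$b\in P$ with $y\notin\st(b)$.  By the preceding paragraph, $\lk(y)$
contains $v$ and $P\setminus\st(v)$, and so $b\in\lk(v)$.  Since $\alpha$
is $b$-admissible, it is constant on $\lk(y)$.  Thus $\alpha$ equals
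$\alpha(v)$ on $P\setminus\lk(v)$ and $c_v$ on $P\cap\lk(v)$.  These sets
contain $a$ and $b$ respectively, contradicting $|\alpha(P)|\neq2$.

Put $\delta(v)=\alpha(v)-c_v$ at defective vertices and $\delta=0$
elsewhere.  The claim gives~(ii).  It also shows that a vertex $w\notin Z$
has no defective neighbor, so that $\beta=\alpha-\delta$ agrees with
$\alpha$ on $\lk(w)$.  This gives~(i), whether or not $w$ is defective.
\end{proof}

\subsection{Identification of the algebra}

\begin{theorem}\label{thm:algebra}
We have
\[
 \CAlg=\{X\in\End(L_\Q):X^{[3]}I_3\subseteq I_3\}
      =\cO(\cS_\Gamma)\otimes\Q.
\]
In particular, $\CAlg$ is a unital associative algebra and
$\cO_\Gamma=\cO(\cS_\Gamma)$.
\end{theorem}

\begin{proof}
The first space lies in the second by definition.  The second lies in the
third by Proposition~\ref{prop:necessity} and Lemma~\ref{lem:family}.
Since $\cS_\Gamma$ contains the minimal separators, it remains to prove
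that $X^{[d]}I_d\subseteq I_d$ for $X\in\cO(\cS_\Gamma)$.

This condition is linear in $X$.  By~\eqref{eq:span} and
Lemma~\ref{lem:family}, we may assume that $X$ is $T_{a,\beta}$ or
$T_{a,\delta}$, with $\beta,\delta$ as in Lemma~\ref{lem:split} for
$P=\{a\}$.  We show that $1+nX$ is then induced by an endomorphism of $H$
for every $n\in\Z$.  It follows that $(1+nX)^{\otimes d}$ preserves $I_d$
for all $n$, and so does its coefficient of $n$, which is $X^{[d]}$.

The map $T_{a,\beta}$ preserves every $D_{\st(w)}$.  This is clear if
$a\in\st(w)$, and otherwise it acts on $D_{\st(w)}$ as the scalar
$-\beta(w)$.  So Lemma~\ref{lem:lift} applies to $1+nT_{a,\beta}$.

The map $1+nT_{a,\delta}$ is induced by the substitution
$v\mapsto v^{1-n\delta(v)}a^{n\delta(v)}$.  If $\delta(v)\neq0$, each
neighbor of $v$ lies in $\st(a)$, so it is fixed and commutes with both $v$
and $a$.  The substitution is therefore an endomorphism of $A$.  It
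preserves $\chi$, so it restricts to $H$.
\end{proof}

\subsection{Integral roots}

\begin{theorem}\label{thm:roots}
Every transvection in $\cO_\Gamma$ lies in $\Lambda_\Gamma$.
\end{theorem}

\begin{proof}
Let $\sigma\otimes\alpha\in\cO_\Gamma$ be an integral root, and put
$P=\supp\sigma$.  Its rows are the functions $\sigma_a\alpha$, so $\alpha$
is $a$-admissible for every $a\in P$.

Suppose first that $\alpha$ takes exactly two values on $P$, and write
$\sigma=\sigma'+\sigma''$ according to the two level sets.  The equations
$\epsilon(\sigma)=\alpha(\sigma)=0$ force both $\epsilon$ and $\alpha$ to
vanish on $\sigma'$ and $\sigma''$.  Then
$1+\sigma\otimes\alpha=(1+\sigma'\otimes\alpha)(1+\sigma''\otimes\alpha)$,
and it suffices to treat each factor.  We may thus assume that
$|\alpha(P)|\neq2$.

Take $Z,\beta,\delta$ from Lemma~\ref{lem:split}.  If $P\subseteq Z$, then
$\delta(\sigma)=0$.  Otherwise choose $a\in P\setminus Z$.  Then $\beta$ is
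constant on $\st(a)\supseteq Z$ and on every edge with an end outside $Z$.
So $\beta$ is constant on $V$, and $\beta(\sigma)=0$.  Since
$\alpha(\sigma)=0$, in either case $\beta(\sigma)=\delta(\sigma)=0$ and
\[
 1+\sigma\otimes\alpha=(1+\sigma\otimes\beta)(1+\sigma\otimes\delta),
\]
with both factors invertible on $\Z^V$ and on $L$.

If $w\in Z$, then $\sigma\in D_{\st(w)}$.  If $w\notin Z$, then $\beta$
vanishes on $D_{\st(w)}$.  So the first factor lies in $\Lambda_\Gamma$ by
Lemma~\ref{lem:lift}.  If $\sigma_a\delta(v)\neq0$, then
$\lk(v)\subseteq Z\subseteq\st(a)$.  So the second factor lies in
$\Lambda_\Gamma$ by Lemma~\ref{lem:ambient}.
\end{proof}

\section{Arithmeticity of the homological image}

\subsection{Generation by transvections}

The following theorem does not involve a graph.

\begin{theorem}\label{thm:index}
Let $\cS$ be any family of subsets of a nonempty finite set $V$, and put
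$\cO=\cO(\cS)$.  The group $E$ generated by the transvections in $\cO$ has
finite index in $\cO^\times$.
\end{theorem}

\begin{proof}
Conjugation permutes the transvections, so $E$ is normal in $\cO^\times$.
We induct on $|V|$, the case $|V|=1$ being trivial.

\smallskip
\emph{Case 1: every rank-one element of $\cO$ has trace zero.}
Let $R$ be the additive group generated by the rank-one elements of $\cO$.
It is a two-sided ideal.  All powers of an element of $R$ have trace zero,
so $R$ consists of nilpotent matrices.  By Engel's theorem, $R^k=0$ for
large $k$.  Any $X\in R^k$ is a sum of integral roots $X_i\in R^k$, and
\[
 \textstyle\prod_i(1+X_i)\equiv1+X\pmod{R^{k+1}}.
\]
Descending induction on $k$ gives $1+R\subseteq E$.  It now suffices to
show that $\cO/R$ has finitely many units.

Consider the pairs $(a,C)$, with $a\in V$ and $C\subseteq V$, for which
the indicator $\mathbf1_C$ is constant on every $S\in\cS$ not containing
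$a$.  The map $r_{a,C}=1+T_{a,\mathbf1_C}$ sends $e_v$ to $e_a$ for
$v\in C$ and fixes the other basis vectors.  It is therefore an idempotent
of $\cO$.  Decomposing each row in~\eqref{eq:span} along its level sets,
and using~\eqref{eq:rows}, shows that these idempotents generate $\cO$ as
a unital ring.

The two products of $r_{a,C}$ and $r_{b,C'}$ both fix $e_v$ if
$v\notin C\cup C'$, and both send it into $\{e_a,e_b\}$ otherwise.  Their
difference has image in $\Z(e_a-e_b)$, so it lies in $R$.  Thus $\cO/R$ is
generated by finitely many commuting idempotents.  It is a quotient of a
product ring $\Z^m$, hence a finite product of quotients of $\Z$, and its
unit group is finite.

\smallskip
\emph{Case 2: some $\sigma_0\otimes\alpha_0\in\cO$ has
$\alpha_0(\sigma_0)\neq0$.}
Choose $i,j\in\supp\sigma_0$ with $\alpha_0(i)\neq\alpha_0(j)$.  Partition
$V$ into \emph{classes}, as finely as possible subject to every $S\in\cS$
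with $\{i,j\}\not\subseteq S$ lying in one class.  By~\eqref{eq:rows},
$\alpha_0$ is constant on each such $S$, so $i$ and $j$ lie in different
classes.  Let $M$ be the group of functionals on $L$ given by integer
functions constant on classes.  Let $J$ be the intersection of the
$S\in\cS$ containing $\{i,j\}$, with $J=V$ if there are none.  Then
$\cO^\times$ preserves both $D_J$ and $M$.  Moreover,
\begin{equation}\label{eq:rank-one}
 \sigma\otimes\alpha\in\cO\qquad(\sigma\in D_J,\ \alpha\in M),
\end{equation}
because each $D_S$ either contains $D_J$ or is annihilated by $M$.

Put $z=e_i-e_j$, and let $\zeta\in M$ be the indicator of the class of
$i$.  Then $\zeta(z)=1$, so $L=\Z z\oplus\ker\zeta$.  We claim that every
coset of $E$ in $\cO^\times$ contains an element preserving both summands.

Choose $J_0\subseteq J$ with $i,j\in J_0$, containing exactly one point
from each class that meets $J$.  Then $D_J=D_{J_0}\oplus K$, where $K$ is
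the sublattice of $D_J$ annihilated by $M$, and every functional on
$D_{J_0}$ extends to a member of $M$.  By~\eqref{eq:rank-one}, every
transvection of $D_{J_0}$ extends to one in $\cO$ that fixes $K$
pointwise.

Given $g\in\cO^\times$, write $gz=y+k$ with $y\in D_{J_0}$ and $k\in K$.
The functional $\zeta g^{-1}\in M$ takes the value $1$ on $y$, so $y$ is
primitive.  By the Euclidean algorithm, a product of transvections of
$D_{J_0}$ carries $y$ to $sz$ with $s=\pm1$.  Next,
$1-sk\otimes\zeta\in E$ carries $sz+k$ to $sz$.  We may therefore assume
that $gz=sz$.  Now $\zeta'=s\zeta g\in M$ satisfies $\zeta'(z)=1$, so
$t=1+z\otimes(\zeta-\zeta')$ lies in $E$.  Since $tz=z$ and
$\zeta't=\zeta$, we have $gtz=sz$ and $\zeta gt=s\zeta$.  This proves the
claim.

Let $V'$ be obtained from $V$ by identifying $i$ with $j$, and let $\cS'$
consist of the images $S'$ of the sets $S\in\cS$.  The projection
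$z\otimes\zeta$ lies in $\cO$, so
\[
 D_S=(D_S\cap\Z z)\oplus(D_S\cap\ker\zeta)\qquad(S\in\cS).
\]
The isomorphism $\ker\zeta\cong L/\Z z$ identifies $\ker\zeta$ with the
sum-zero lattice of $V'$, and $D_S\cap\ker\zeta$ with $D_{S'}$.  The units
of $\cO$ preserving both summands therefore form the group
$\{\pm1\}\times\cO(\cS')^\times$.  The transvections of the second factor
lie in $E$, and by induction they generate a subgroup of finite index in
that factor.  The claim now gives $[\cO^\times:E]<\infty$.
\end{proof}

\subsection{Comparison with the homological image}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
The assertions about $\CAlg$ are in Theorem~\ref{thm:algebra}.  By
Theorems~\ref{thm:roots} and~\ref{thm:index}, the group $E_\Gamma$ lies in
$\Lambda_\Gamma\cap\cO_\Gamma^\times$ and has finite index in
$\cO_\Gamma^\times$.  It remains to show that this intersection has finite
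index in $\Lambda_\Gamma$.

Let $\mathbf G\leq\GL(L\otimes\mathbb C)$ be the stabilizer of
$I_3\otimes\mathbb C$.  This algebraic group contains $\Lambda_\Gamma$.  In
characteristic zero, the Lie algebra of the stabilizer of a subspace is
its infinitesimal stabilizer, and a connected group preserves every
subspace preserved by its Lie algebra~\cite[\S13.2]{Humphreys}.  By
Theorem~\ref{thm:algebra}, the identity component $\mathbf G^\circ$
therefore preserves $D_S\otimes\mathbb C$ for all $S\in\cS_\Gamma$.  So
the finite-index subgroup $\Lambda_\Gamma\cap\mathbf G^\circ$ of
$\Lambda_\Gamma$ lies in $\cO_\Gamma^\times$.
\end{proof}

\part{IA rigidity}

\section{IA automorphisms}

\subsection{Bounded exponent sums}

For $v\in V$, let $\eta_v:A\to\Z$ be the exponent sum of $v$.

\begin{lemma}\label{lem:blocks}
Let $a,b\in A$ be blocks with $\eta_v(a)=\eta_v(b)=1$.  If a finitely
generated subgroup of $\ker\eta_v$ contains $b^{-N}a^N$ for all $N\geq1$,
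then $a=b$.
\end{lemma}

\begin{proof}
Choose words for a finite symmetric generating set of the subgroup, and let
$k$ bound $|\eta_v|$ on all their prefixes.  Since each word has
$\eta_v=0$, the same bound holds on the prefixes of any concatenation of
them.  Deletions preserve this bound.  So do swaps, because one of the two
swapped letters has $\eta_v=0$.  By~(W1), the bound holds on all prefixes
of all reduced words for $b^{-N}a^N$.

Take reduced words $sx$ for $a^N$ and $sy$ for $b^N$ with $y^{-1}x$
reduced.  Then $|\eta_v(x)|=|\eta_v(y)|\leq k$.  We show that the length of
$x$ is bounded independently of $N$.

Write $a=pa_0p^{-1}$ as in~(W2).  The word $sx$ is obtained from
$pa_0^Np^{-1}$ by swaps, and swaps keep the order of two letters whose
vertices are equal or nonadjacent.  Suppose that the suffix $x$ contains a
letter, with vertex $w$, from the $j$th copy of $a_0$.  It then contains
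every letter of the next copy whose vertex is equal or nonadjacent to $w$.
Since $a$ is a block, repeating this step shows that $x$ contains every
letter of the copies from the $(j+|V|)$th onward.  Taking $j$ minimal, we
see that $x$ consists of the letters of some number $n\geq0$ of whole
copies of $a_0$, and at most $c=|V||a_0|+2|p|$ other letters.  As
$\eta_v(a_0)=1$, we get $n\leq k+c$, which bounds the length of $x$.

The same argument bounds the length of $y$.  Hence $b^{-N}a^N=b^{-N'}a^{N'}$
for some $N<N'$.  Then $a^{N'-N}=b^{N'-N}$, and $a=b$ by~(W5).
\end{proof}

\subsection{Edge centralizers}

\begin{lemma}\label{lem:center}
For every edge $uv$, the center of $C_H(d_{uv})$ meets $H'$ trivially.
\end{lemma}

\begin{proof}
By~(W4), the group $C_A(d_{uv})$ is the right-angled Artin group on
$\st(u)\cap\st(v)$.  It is generated by $C_H(d_{uv})$ and the central
element $u$, so its center contains that of $C_H(d_{uv})$.  Its center is
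generated by commuting vertices, and therefore injects into $A/A'$.
\end{proof}

\subsection{Extension and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:IA}]
An IA automorphism of $A$ preserves $\chi$.  Its restriction to $H$ is IA
because $H'=A'$.  So the restriction map is defined.

\smallskip
\emph{Surjectivity.}
Let $\varphi\in\IAut(H)$.  For an edge $vu$, the element
$h_{vu}=\varphi(d_{vu})$ has class $e_v-e_u$ in $A/A'=\Z^V$.  The blocks of
$h_{vu}$ have disjoint cyclic supports, so the class of each is the
restriction of $e_v-e_u$ to its cyclic support.  Let $a_{vu}$ be the block
whose cyclic support contains $v$.  Its class is $e_v$ or $e_v-e_u$, and
$h_{vu}=a_{vu}c_{vu}$, where $c_{vu}\in\ker\eta_v$ commutes with $a_{vu}$.

Let $w$ be another neighbor of $v$.  Since
$d_{vw}^{-N}d_{vu}^N=w^Nu^{-N}$, we have
\[
 a_{vw}^{-N}a_{vu}^N=c_{vw}^N\,\varphi(w^Nu^{-N})\,c_{vu}^{-N}
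 \in\bigl\langle c_{vw},\,c_{vu},\,\varphi(H_{\Gamma-v})\bigr\rangle.
\]
The subgroup on the right is finitely generated because $\Gamma-v$ is
connected, and it lies in $\ker\eta_v$ because $\varphi$ is IA.
Lemma~\ref{lem:blocks} gives $a_{vu}=a_{vw}$.  Call this common block
$g_v$.  Its class lies in both $\{e_v,e_v-e_u\}$ and $\{e_v,e_v-e_w\}$, so
it is $e_v$.

For each edge $vu$, the elements $g_v$ and $g_u^{-1}$ are now blocks of
$h_{vu}$, and they are distinct because their classes differ.  They
commute, and the product $z$ of the remaining blocks lies in $A'=H'$.
By~(W3), $z$ is central in $C_H(h_{vu})$.  Lemma~\ref{lem:center}, applied
to $\varphi^{-1}(z)$, gives $z=1$.  Thus
\[
 [g_v,g_u]=1,\qquad \varphi(vu^{-1})=g_vg_u^{-1}
\]
for every edge $vu$.  So $v\mapsto g_v$ defines an endomorphism of $A$ that
extends $\varphi$ and acts trivially on $A/A'$.  It is bijective on $H$ and
on $A/H$, hence on $A$.

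\smallskip
\emph{Injectivity.}
Suppose that $\Phi\in\IAut(A)$ fixes $H$ pointwise.  Then
$\Phi(u)\Phi(v)^{-1}=uv^{-1}$ for all vertices $u,v$, so the element
$c=u^{-1}\Phi(u)\in A'$ does not depend on $u$.  For an edge $uv$, both $u$
and $\Phi(u)$ commute with $d_{uv}=\Phi(d_{uv})$.  Hence
$c\in C_A(d_{uv})$, and $c$ commutes with $u$ by~(W4).  As $u$ is
arbitrary, $c$ is central in $A$.  The center of $A$ injects into $A/A'$,
so $c=1$ and $\Phi$ is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~Bestvina and N.~Brady,
\emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BNS}
R.~Bieri, W.~D. Neumann, and R.~Strebel,
\emph{A geometric invariant of discrete groups},
Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{CR}
Y.-C. Chang and L.~Ruffoni,
\emph{Matroids and isomorphism problems for Bestvina--Brady groups},
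arXiv:2609.16345.

\bibitem{Charney}
R.~Charney,
\emph{An introduction to right-angled Artin groups},
Geom. Dedicata \textbf{125} (2007), 141--158.

\bibitem{Chen}
K.-T. Chen,
\emph{Integration of paths, geometric invariants and a generalized
Baker--Hausdorff formula},
Ann. of Math. (2) \textbf{65} (1957), 163--178.

\bibitem{DL}
W.~Dicks and I.~J. Leary,
\emph{Presentations for subgroups of Artin groups},
Proc. Amer. Math. Soc. \textbf{127} (1999), 343--348.

\bibitem{DK}
G.~Duchamp and D.~Krob,
\emph{The lower central series of the free partially commutative group},
Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{DKR}
A.~J. Duncan, I.~V. Kazachkov, and V.~N. Remeslennikov,
\emph{Automorphisms of partially commutative groups I: Linear subgroups},
arXiv:0803.2213.

\bibitem{HM}
S.~Hermiller and J.~Meier,
\emph{Algorithms and geometry for graph products of groups},
J. Algebra \textbf{171} (1995), 230--257.

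\bibitem{Humphreys}
J.~E. Humphreys,
\emph{Linear algebraic groups},
Graduate Texts in Mathematics, vol.~21, Springer, 1975.

\bibitem{Lei}
J.~Lei,
\emph{Automorphisms of Bestvina--Brady groups: IA rigidity, arithmetic
commensurability, and finiteness},
arXiv:2607.23380.

\bibitem{LSW}
M.~Lohrey, F.~Stober, and A.~Wei\ss,
\emph{The power word problem in graph products},
arXiv:2201.06543.

\bibitem{vMvdV}
J.~van Mill and M.~van de Vel,
\emph{On an internal property of absolute retracts},
Topology Proc. \textbf{4} (1979), 193--200.

\bibitem{Minasyan}
A.~Minasyan,
\emph{Hereditary conjugacy separability of right angled Artin groups and
its applications},
Groups Geom. Dyn. \textbf{6} (2012), 335--388.

\bibitem{PS}
S.~Papadima and A.~I. Suciu,
\emph{Algebraic invariants for Bestvina--Brady groups},
J. Lond. Math. Soc. (2) \textbf{76} (2007), 273--292.

\bibitem{Servatius}
H.~Servatius,
\emph{Automorphisms of graph groups},
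J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Taylor}
W.~Taylor,
\emph{Varieties obeying homotopy laws},
Canad. J. Math. \textbf{29} (1977), 498--527.

\end{thebibliography}

\end{document}
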